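\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\ko}{{\mathcal O}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\gothp}{{\mathfrak p}}
\newcommand{\gothr}{{\mathfrak r}}
\newcommand{\id}{{\rm id}}
\newcommand{\tensor}{\otimes}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}
\title[Cup product]{A short proof of the Lehn--Sorger theorem\\
on the cup product of Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
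Lehn and Sorger described the rational cohomology ring of the Hilbert scheme
$X^{[n]}$ of a smooth projective surface $X$ with numerically trivial canonical
divisor as a ring $A^{[n]}$ of permutations labelled by $A=H^*(X;\IQ)$. We prove
their theorem from G\"ottsche's formula and the basic geometry of the incidence
variety $X^{[n,n+1]}$, without Heisenberg, Virasoro or vertex algebras.
\end{abstract}

\maketitle


\section{Introduction}

Let $X$ be a smooth complex projective surface, $A$ its rational cohomology ring,
and $X^{[n]}$ the Hilbert scheme of subschemes of length $n$. By G\"ottsche's
formula \cite{Goettsche}, the cohomology of $X^{[n]}$ has the same dimension as the
space $A^{[n]}$ of conjugation invariant linear combinations of permutations of $n$
letters whose cycles are labelled by elements of $A$. Lehn and Sorger \cite{LS}
defined a product on $A^{[n]}$ and proved that it is the cup product when the
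canonical divisor of $X$ is numerically trivial.

Their proof rests on the Heisenberg action of Nakajima \cite{Nakajima} and
Grojnowski \cite{Grojnowski}, on Lehn's formula \cite{Lehn} for its commutator with
the boundary operator, and on the theorem of Li, Qin and Wang \cite{LQW} that
tautological classes generate the cohomology ring. It ends with a vertex algebra
calculation. The simplest later proof known to us is that of Qin and Wang
\cite{QinWang}. They introduce Jucys--Murphy elements into the algebraic model,
establish the counterparts of these three results there, and compare. The three
geometric results are therefore still needed, as they are in the work of Costello
and Grojnowski \cite{CG} on arbitrary surfaces. Nesterov \cite{Nesterov} proves a
quantum corrected version for all surfaces, reducing it by wall-crossing to the
crepant resolution conjecture for the plane.

The proof given here uses none of these results. We compare intersection numbers
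rather than operators. Ellingsrud, G\"ottsche and Lehn \cite{EGL} compute integrals
of Chern classes of the universal subscheme by a recursion on $n$. We observe that
the moments of a Jucys--Murphy element obey the very same recursion. These moments
generate $A^{[n]}$, and the pairing on $A^{[n]}$ is non-degenerate. It follows that
$A^{[n]}$ is a quotient of a subring of $H^*(X^{[n]};\IQ)$, and G\"ottsche's formula
forces the two rings to be equal. That tautological classes generate the cohomology
(cf.\ \cite{LQW,Markman}) comes out as a consequence.

Each side of the comparison has its precedents. For the group ring of $S_n$, the
moments in question are those of Kerov's transition measure \cite{Kerov}, as Biane
\cite{Biane} found. In that case Proposition \ref{pr:algrec} is a form of Kerov's
product formula, and Proposition \ref{pr:generate} is known as well, see
\cite{Sniady}; the filtration used to prove it is taken from \cite{IvanovKerov}. The
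analogue of Proposition \ref{pr:algrec} for wreath product algebras is the bubble
slide relation in Frobenius Heisenberg categories \cite{BSW}. On the geometric side,
Lemma \ref{le:universal} is an explicit version of the induction step of \cite{EGL};
formulae of this type on a universal ring of tautological classes also appear in
\cite{MMSV}. Our contribution is to match the two recursions and to deduce the
theorem from this.

The paper has three parts. The first treats the algebra $A^{[n]}$, and no result of
\cite{LS} is assumed. The second states the theorem and treats the Hilbert scheme.
The third contains the comparison. At its end, once the theorem is proved, we check
that our isomorphism is the same map as that of Lehn and Sorger. Their map is defined
by Nakajima's operators, and for this check alone we quote a commutator from
\cite{Lehn}.


\section{The algebraic model}

\subsection{}
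All vector spaces are graded and defined over $\IQ$, and the Koszul sign rule is in
force. Let $A$ be a finite dimensional graded commutative algebra with a linear form
$T$ that vanishes outside degree $4$ and for which the pairing $T(ab)$ is
non-degenerate. We write $T$ also for the product form on any tensor power of $A$.
Let $\Delta_*:A\to A^{\tensor r}$ be adjoint to multiplication. Put
$\Delta:=\Delta_*(1)\in A\tensor A$, and let $e\in A$ be the image of $\Delta$ under
multiplication. Both have degree $4$, and
\begin{equation}\label{eq:counit}
(\id\tensor T)\big(\Delta\cdot(1\tensor a)\big)=a.
\end{equation}

We recall the definition of Lehn and Sorger. Let $[n]=\{1,\ldots,n\}$ and
$$A\{S_n\}:=\bigoplus_{\pi\in S_n}A^{\tensor\langle\pi\rangle\backslash[n]}\cdot\pi .$$
Thus every cycle of $\pi$, including those of length one, carries a label in $A$.
Labels that are not mentioned are $1$. For a $\pi$-stable set $B$ let $\ell_B(\pi)$
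be the number of cycles of $\pi$ in $B$. We give $a\pi$ the degree
$\deg(a)+2n-2\ell_{[n]}(\pi)$; this is the degree of \cite{LS} plus $2n$. The product
$a\pi\cdot b\rho$ lies in the summand of $\pi\rho$. It is computed separately on each
orbit $B$ of $\langle\pi,\rho\rangle$: multiply the labels of all cycles of $\pi$ and
of $\rho$ in $B$, multiply the result by $e^g$, where
\begin{equation}\label{eq:genus}
2-2g=\ell_B(\pi)+\ell_B(\rho)+\ell_B(\pi\rho)-|B|,
\end{equation}
and distribute it by $\Delta_*$ over the cycles of $\pi\rho$ in $B$. By
(\ref{eq:genus}), degrees add under this product.

Associativity is seen from the familiar topological reading of this rule. A
commutative Frobenius algebra attaches a linear map to every oriented two-dimensional
cobordism, compatibly with gluing and disjoint union \cite[Ch.~3]{Kock}. For a
connected cobordism of genus $g$ the map multiplies the inputs, multiplies by $e^g$
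and applies $\Delta_*$. Consider the $n$-sheeted covering of a disc with two holes
which has monodromies $\pi$ and $\rho$ around the holes. Its components are indexed
by the orbits $B$, and its boundary circles by the cycles of $\pi$, $\rho$ and
$\pi\rho$. The component $B$ has Euler characteristic $-|B|$, so its genus is the
number $g$ in (\ref{eq:genus}). Hence $g$ is a non-negative integer, and the product
is the map attached to the covering. Both bracketings of a triple product are then
attached to the same covering of a disc with three holes, and so they agree.

A permutation $\tau\in S_n$ acts on $A\{S_n\}$ by renaming the letters. This is a
ring automorphism $\tilde\tau$. We put
$$A^{[n]}:=A\{S_n\}^{S_n},\qquad \Sym(y):=\sum_{\tau\in S_n}\tilde\tau(y).$$

\subsection{}\label{ss:rules}
Any finite set $I$ may replace $[n]$. We shall use three rules.
\begin{enumerate}
\item[(a)] For disjoint sets $I$ and $J$, the summands of $A\{S_{I\cup J}\}$ whose
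permutations preserve $I$ form the subalgebra $A\{S_I\}\tensor A\{S_J\}$.
\item[(b)] $a\pi\cdot b\rho=(-1)^{\deg(a)\deg(b)}\,\tilde\pi(b\rho)\cdot a\pi$.
\item[(c)] $(i\,j)\cdot(i\,j)=\Delta_{ij}$, the identity permutation with $\Delta$ in
the places $i,j$. If a cycle $\gamma$ with label $a$ contains $i$ but not $j$, then
$(i\,j)\cdot a\gamma$ is the cycle $(i\,j)\gamma$ with label $a$.
\end{enumerate}
Rule (a) holds because the product is computed orbit by orbit. For (b), the pairs
$(\pi,\rho)$ and $(\pi\rho\pi^{-1},\pi)$ have the same product and the same orbits,
and each orbit has the same genus and contains the same labels for both pairs.
Rule (c) is the definition in two cases where $g=0$.

Define a linear form $t_n$ on $A\{S_n\}$ by $t_n(a\cdot\id):=T(a)/n!$ and
$t_n(a\pi):=0$ for $\pi\neq\id$.

\begin{lemma}\label{le:frobenius}--- The pairing $t_n(yy')$ on $A^{[n]}$ is
non-degenerate. If $b_+$ and $b_-$ are the dimensions of the even and the odd part
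of $A$, then
$$\sum_{n\geq0}\dim A^{[n]}\,q^n=\prod_{m\geq1}\frac{(1+q^m)^{b_-}}{(1-q^m)^{b_+}}.$$
\end{lemma}

\begin{proof} The number $t_n(a\pi\cdot b\rho)$ vanishes unless $\rho=\pi^{-1}$. In
that case the orbits are the cycles of $\pi$, all genera are zero, and the number is
$T(ab)/n!$. So the pairing is non-degenerate on $A\{S_n\}$ and, by averaging, on the
invariants. If $\pi$ has $\alpha_m$ cycles of length $m$, its centraliser permutes
cycles of equal length in all possible ways. Its conjugacy class therefore contributes
the product $\bigotimes_mS^{\alpha_m}A$ of graded symmetric powers to $A^{[n]}$. This
gives the formula.
\end{proof}

\subsection{}\label{ss:JM}
Let $E:A\{S_{n+1}\}\to A\{S_n\}\tensor A$ be the projection that discards all
permutations moving $n+1$. It is $S_n$-equivariant and is a map of bimodules over
$A\{S_n\}\tensor A$. Consider the (negative) Jucys--Murphy element
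$$\xi_n:=-\sum_{i=1}^n(i\ \,n+1)\ \in A\{S_{n+1}\}.$$
It has degree $2$ and is $S_n$-invariant, so by (b) it commutes with
$A\{S_n\}\tensor A$. Its moments form the series
\begin{equation}\label{eq:defG}
G_n:=E\Big(\frac1{1-z\xi_n}\Big)\ \in(A^{[n]}\tensor A)[[z]].
\end{equation}

\begin{proposition}\label{pr:algrec}--- In $(A\{S_{n+1}\}\tensor A)[[z]]$ one has
$$G_{n+1}=\Big(1-\frac{z^2\Delta}{(1-z\xi_n)^2}\Big)^{-1}G_n',$$
where $\Delta=\Delta_{n+1,n+2}$, and $G'_n$ is $G_n$ with its last tensor factor moved
to the place $n+2$.
\end{proposition}

\begin{proof} In $A\{S_{n+2}\}$ put $s:=-(n+1\ \,n+2)$, $x:=\xi_n$ and
$y:=\xi_{n+1}-s$. Exchanging the last two letters exchanges $x$ and $y$. By (b) and
(c),
$$sx=ys,\qquad sy=xs,\qquad s^2=\Delta,$$
and $\Delta$ is central. Moreover, $x$ commutes with $y+s=\xi_{n+1}$. Let $u$, $v$,
$w$ be the inverses of $1-zx$, $1-zy$, $1-z(y+s)$. Then $vs=su$ and $uw=wu$, so
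$$w-v=z\,vsw=z\,swu.$$
Multiplying the identity $(1-zx)s=s(1-z(y+s))+z\Delta$ by $u$ on the left and by $w$
on the right gives $sw=us+z\Delta uw$. Hence
$$w-v=z\,usu+z^2\Delta u^2w.$$
Now apply $E$. As $E(w)=G_{n+1}$, $E(v)=G_n'$ and $E(usu)=uE(s)u=0$, we obtain
$G_{n+1}-G_n'=z^2\Delta u^2G_{n+1}$.
\end{proof}

\begin{proposition}\label{pr:generate}--- The algebra $A^{[n]}$ is generated by the
components
$$M_k(a):=(\id\tensor T)\big(E(\xi_n^k)\cdot(1\tensor a)\big),\qquad k\geq1,\ a\in A,$$
of the series $G_n$.
\end{proposition}

\begin{proof} Let $F_m\subset A\{S_n\}$ be the sum of the subalgebras $A\{S_I\}$ with
$I\subset[n]$ and $|I|\leq m$. These subspaces are $S_n$-stable, with $F_0=\IQ$,
$F_n=A\{S_n\}$ and $F_mF_{m'}\subset F_{m+m'}$. For $k\geq1$ let $C_k(a)\in F_k$ be
the sum of the cycles $(i_1\cdots i_k)$ with label $a$, taken over all $k$-tuples of
distinct letters. We claim that
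\begin{equation}\label{eq:leading}
M_{k+1}(a)\equiv(-1)^{k+1}C_k(a)\mod F_{k-1}.
\end{equation}

Write $*$ for $n+1$. Then $(-\xi_n)^{k+1}$ is the sum of all words
$(i_0\,*)(i_1\,*)\cdots(i_k\,*)$. The contribution of a word to $M_{k+1}(a)$ lies in
$A\{S_I\}$, where $I=\{i_0,\ldots,i_k\}$. So we need only consider words in which at
most one pair of indices coincides. If a word fixes $*$, then $i_k$ occurs twice, for
otherwise $*$ is sent to $i_k$. Passing to the inverse permutation, we see that $i_0$
occurs twice as well. This leaves the words with $i_k=i_0$ and $i_0,\ldots,i_{k-1}$
distinct. By (b) and (c), such a word equals
$$(i_1\,i_0)\cdots(i_{k-1}\,i_0)\cdot\Delta_{i_0*}
=(i_0\,i_{k-1}\cdots i_1)\cdot\Delta_{i_0*},$$
and (\ref{eq:leading}) follows from (\ref{eq:counit}).

We show by induction on $m\leq n$ that the invariants in $F_m$ are polynomials in
the components. They are spanned by the invariants in $F_{m-1}$ and the elements
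$y=\Sym(a_1\gamma_1\cdots a_r\gamma_r)$, where the $\gamma_j$ are disjoint cycles
whose lengths $k_j\geq1$ add up to $m$. In the product
$C_{k_1}(a_1)\cdots C_{k_r}(a_r)$, the terms with overlapping tuples lie in $F_{m-1}$
and the others add up to $y/(n-m)!$. By (\ref{eq:leading}), $y$ differs from a
multiple of $M_{k_1+1}(a_1)\cdots M_{k_r+1}(a_r)$ by an invariant element of
$F_{m-1}$.
\end{proof}


\section{Hilbert schemes}

\subsection{}
From now on $X$ is a smooth complex projective surface with numerically trivial
canonical divisor, so that $c_1(X)=0$ in rational cohomology. We take
$$A:=H^*(X;\IQ),\qquad T:=-\int_X,$$
with the same sign as in \cite{LS}. Because of this sign, the diagonal
$\delta\subset X\times X$ has class $[\delta]=-\Delta$.

The Hilbert scheme $X^{[n]}$ is a smooth projective variety of dimension $2n$. On its
cohomology we use the linear form $t_n:=(-1)^n\int_{X^{[n]}}$. Let
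$\Xi_n\subset X^{[n]}\times X$ be the universal subscheme, and put
$$\kg_n:=\sum_{k\geq0}(-z)^kc_k(\ko_{\Xi_n})\ \in
\big(H^*(X^{[n]};\IQ)\tensor A\big)[[z]].$$

\begin{theorem}[Lehn--Sorger]\label{th:main}--- For every such surface $X$ and every
$n\geq0$ there is a canonical isomorphism of graded rings
$$\Gamma:A^{[n]}\lra H^*(X^{[n]};\IQ).$$
It is the unique ring homomorphism with $(\Gamma\tensor\id)(G_n)=\kg_n$, and it
preserves the forms $t_n$.
\end{theorem}

Lowering all degrees by $2n$ gives the formulation of \cite[Theorem 3.2]{LS}. The
isomorphism is described there by Nakajima's operators $\gothp_{-m}(a)$. These are
given by the correspondences that enlarge a subscheme by length $m$ at a single point,
with the class $a$ pulled back from that point. The two descriptions agree:

\begin{proposition}\label{pr:nakajima}--- If $\gamma_1,\ldots,\gamma_r$ are disjoint
cycles whose lengths $m_1,\ldots,m_r$ add up to $n$, and $\mathbf 1$ is the unit of
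$H^*(X^{[0]};\IQ)$, then
$$\Gamma\big(\Sym(a_1\gamma_1\cdots a_r\gamma_r)\big)
=\gothp_{-m_1}(a_1)\cdots\gothp_{-m_r}(a_r)\mathbf 1 .$$
\end{proposition}

\subsection{}\label{ss:inputs}
Both statements are proved in the next section. The theorem needs two inputs, which
hold for any smooth projective surface. The first is G\"ottsche's formula
\cite{Goettsche}, of which we use only the total dimension:
\begin{equation}\label{eq:goettsche}
\sum_{n\geq0}\dim H^*(X^{[n]};\IQ)\,q^n
=\prod_{m\geq1}\frac{(1+q^m)^{b_-}}{(1-q^m)^{b_+}}.
\end{equation}

The second is the standard description of the incidence variety $Y=X^{[n,n+1]}$ of
pairs of subschemes $Z\subset Z'$, see \cite[Section 1]{EGL}. It is smooth and
irreducible of dimension $2n+2$. The map $\psi:Y\to X^{[n+1]}$ that records $Z'$ is
generically finite of degree $n+1$. The map
$\sigma=(\varphi,\chi):Y\to X^{[n]}\times X$ that records $Z$ and the additional point
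identifies $Y$ with the projectivisation $\IP(\ki_{\Xi_n})$ of the universal ideal
sheaf. If $L$ denotes the tautological quotient line bundle, there is an exact sequence
\begin{equation}\label{eq:ses}
0\to L\tensor(\chi\times\id)^*\ko_\delta\to(\psi\times\id)^*\ko_{\Xi_{n+1}}
\to(\varphi\times\id)^*\ko_{\Xi_n}\to0
\end{equation}
on $Y\times X$. Finally, the class $\xi:=c_1(L)$ satisfies \cite[Lemma 1.1]{EGL}
\begin{equation}\label{eq:segre}
\sigma_*\Big(\frac1{1-z\xi}\Big)=\kg_n .
\end{equation}
Indeed, a locally free resolution $0\to V\to W\to\ki_{\Xi_n}\to0$ presents $Y$ as the
zero scheme in $\IP(W)$ of a section of $V^\vee(1)$, of the expected codimension. The
projective bundle formula then gives
$\sigma_*\xi^k=c_k(V^\vee-W^\vee)=(-1)^kc_k(\ko_{\Xi_n})$.

The hypothesis on the canonical divisor enters in the following counterpart of
Proposition \ref{pr:algrec}.

\begin{proposition}\label{pr:georec}--- In $H^*(Y\times X;\IQ)[[z]]$ one has
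$$(\psi\times\id)^*\kg_{n+1}
=\Big(1-\frac{z^2\Delta}{(1-z\xi)^2}\Big)^{-1}(\varphi\times\id)^*\kg_n,$$
where $\Delta$ is pulled back along $\chi\times\id$.
\end{proposition}

\begin{proof} Let $\iota:X\to X\times X$ be the diagonal embedding. As $c_1(X)=0$, the
Grothendieck--Riemann--Roch theorem and the self-intersection formula give
$$\ch(\ko_\delta)=\iota_*\big(\td(X)^{-1}\big)=\iota_*\Big(1-\frac{c_2(X)}{12}\Big)
=[\delta]-\frac{[\delta]^2}{12}=-\Delta-\frac{\Delta^2}{12}.$$
Adjoin a square root $h$ of $\Delta$, of degree $2$. Since $\Delta^3=0$, the right hand
side equals $2-\exp(h)-\exp(-h)$. The pull-backs in (\ref{eq:ses}) agree with those in
$K$-theory, because each of the three sheaves is flat over the first factor. Hence the
first term of (\ref{eq:ses}) has Chern character $2\exp(\xi)-\exp(\xi+h)-\exp(\xi-h)$.
Its series $\sum_k(-z)^kc_k$ is therefore
$$\frac{(1-z\xi)^2}{(1-z\xi-zh)(1-z\xi+zh)}
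=\Big(1-\frac{z^2\Delta}{(1-z\xi)^2}\Big)^{-1},$$
and the assertion is Whitney's formula for (\ref{eq:ses}).
\end{proof}


\section{Proof of Theorem \ref{th:main}}

\subsection{}
We give common names to the objects of the last two sections:
$$
\begin{array}{c|c|c}
&\text{algebra}&\text{geometry}\\ \hline
\rule{0pt}{2.8ex}R_n&A^{[n]}&H^*(X^{[n]};\IQ)\\
N_n&\langle A^{[n]}\tensor A,\ A^{[n+1]},\ \xi_n\rangle\subset A\{S_{n+1}\}
&H^*(X^{[n,n+1]};\IQ)\\
R_n\tensor A\to N_n&\text{inclusion}&\sigma^*\\
\psi^*:R_{n+1}\to N_n&\text{inclusion}&\psi^*\\
E:N_n\to R_n\tensor A&E&\sigma_*\\
\xi,\quad G_n&\xi_n,\quad G_n&\xi,\quad\kg_n
\end{array}
$$
The brackets denote the generated subalgebra. It is graded commutative by
\ref{ss:rules}(b), and it consists of $S_n$-invariant elements, so that $E$ does map it
to $A^{[n]}\tensor A$. On both sides, then, $N_n$ is a graded commutative algebra over
$R_n\tensor A$, the map $E$ is linear over $R_n\tensor A$, and
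\begin{align}
E\big((1-z\xi)^{-1}\big)&=G_n,\label{eq:one}\\
(\psi^*\tensor\id)(G_{n+1})&=\Big(1-\frac{z^2\Delta}{(1-z\xi)^2}\Big)^{-1}G_n',
\label{eq:two}\\
(n+1)\,t_{n+1}&=(t_n\tensor T)\circ E\circ\psi^*.\label{eq:three}
\end{align}
In (\ref{eq:two}) we view $N_n\tensor A$ as an algebra over $R_n\tensor A\tensor A$;
the class $\Delta$ occupies the last two factors, and the prime places a series in the
first and the last. Identity (\ref{eq:one}) is (\ref{eq:defG}) or (\ref{eq:segre}).
Identity (\ref{eq:two}) is Proposition \ref{pr:algrec} or \ref{pr:georec}. Identity
(\ref{eq:three}) is clear from the definition of $t_n$ on the algebraic side, and says
that $\psi$ has degree $n+1$ on the geometric side. On both sides we also have
$R_0=\IQ$, $t_0=\id$ and $G_0=1$.

\subsection{}
Choose a homogeneous basis $(a_\nu)$ of $A$. Let $\Lambda$ be the free graded
commutative algebra on variables $\lambda_{k\nu}$ of degree $2k-\deg(a_\nu)$, where
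$k\geq1$. Put
$$U:=\sum_{k\geq0}U_kz^k,\qquad U_0:=1,\qquad
U_k:=\sum_\nu\lambda_{k\nu}\tensor a_\nu\ \in\Lambda\tensor A.$$
Let $R$ be a graded commutative algebra, and let $G\in(R\tensor A)[[z]]$ be a series
with constant term $1$ whose $k$-th coefficient has degree $2k$. There is a unique
homomorphism of graded algebras $\Lambda\to R$ that carries $U$ to $G$. We denote it,
and also the induced map $\Lambda\tensor A\to R\tensor A$, by $f\mapsto f(G)$.

\begin{lemma}\label{le:universal}--- There is a linear map
$D:\Lambda\to\Lambda\tensor A$, the same for both sides, such that
$$E\psi^*\big(f(G_{n+1})\big)=(Df)(G_n)\qquad\text{for all }f\in\Lambda,\ n\geq0.$$
The numbers $t_n(f(G_n))$ are the same on both sides.
\end{lemma}

\begin{proof} Take $R=(\Lambda\tensor A)[x]$ with $x$ of degree $2$, and expand
$$f\bigg(\Big(1-\frac{z^2\Delta}{(1-zx)^2}\Big)^{-1}U'\bigg)=\sum_kf_kx^k,
\qquad f_k\in\Lambda\tensor A.$$
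Define $Df:=\sum_kf_kU_k$. By (\ref{eq:two}) we have
$\psi^*(f(G_{n+1}))=\sum_kf_k(G_n)\,\xi^k$, and by (\ref{eq:one}) we have
$E(\xi^k)=U_k(G_n)$. This proves the first assertion. If we put
$\bar f:=(\id\tensor T)(Df)\in\Lambda$, then (\ref{eq:three}) gives
$$(n+1)\,t_{n+1}\big(f(G_{n+1})\big)=t_n\big(\bar f(G_n)\big),$$
and the second assertion follows by induction on $n$.
\end{proof}

\subsection{}
We can now prove the theorem. Consider the homomorphisms of graded algebras
$$\alpha:\Lambda\to A^{[n]},\quad f\mapsto f(G_n),\qquad
\beta:\Lambda\to H^*(X^{[n]};\IQ),\quad f\mapsto f(\kg_n).$$
By Proposition \ref{pr:generate}, $\alpha$ is surjective. If $\beta(f)=0$, then Lemma
\ref{le:universal} shows that
$$t_n\big(\alpha(f)\alpha(f')\big)=t_n\big(\beta(f)\beta(f')\big)=0
\qquad\text{for all }f'\in\Lambda,$$
and so $\alpha(f)=0$ by Lemma \ref{le:frobenius}. Thus $\ker\beta\subset\ker\alpha$, and
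$$\dim A^{[n]}=\dim\Lambda/\ker\alpha\ \leq\ \dim\Lambda/\ker\beta\ \leq\
\dim H^*(X^{[n]};\IQ).$$
The outer terms are equal by Lemma \ref{le:frobenius} and (\ref{eq:goettsche}). Hence
$\ker\alpha=\ker\beta$ and $\beta$ is surjective, so there is an isomorphism of graded
rings $\Gamma$ with $\Gamma\alpha=\beta$. This condition is equivalent to
$(\Gamma\tensor\id)(G_n)=\kg_n$. It determines $\Gamma$, which is therefore independent
of the basis $(a_\nu)$. By Lemma \ref{le:universal}, $\Gamma$ preserves $t_n$.
Theorem \ref{th:main} is proved. \qed

\subsection{Proof of Proposition \ref{pr:nakajima}}
Define $\gothr_{-m}(a):A^{[n]}\to A^{[n+m]}$ by
$\gothr_{-m}(a)y:=\frac1{n!}\Sym(a\gamma\cdot y)$, where $\gamma$ is an $m$-cycle on
the new letters. Then
\begin{equation}\label{eq:creation}
\gothr_{-m}(a)\Sym(w)=\Sym(a\gamma\cdot w)\qquad\text{for all }w\in A\{S_n\}.
\end{equation}
So it suffices to prove $\Gamma\,\gothr_{-m}(a)=\gothp_{-m}(a)\,\Gamma$, which we do by
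induction on $m$.

By definition $\gothp_{-1}(a)y=\psi_*(\chi^*a\cdot\varphi^*y)$. For $y\in R_n$ and
$y'\in R_{n+1}$ the projection formula gives
$$t_{n+1}\big(\gothp_{-1}(a)y\cdot y'\big)
=(t_n\tensor T)\big((1\tensor a)(y\tensor1)\cdot E\psi^*y'\big).$$
The same identity holds for $\gothr_{-1}(a)$ on the algebraic side, because $y'$ and
$t_{n+1}$ are invariant. Now $\Gamma$ preserves the non-degenerate pairings, and it
commutes with $E\psi^*$ by Lemma \ref{le:universal}. This settles the case $m=1$.

For a set of letters $K$ let $d_K$ be minus the sum of all transpositions of $K$. Let
$p:X^{[n]}\times X\to X^{[n]}$ be the projection and $\ko^{[n]}:=p_*\ko_{\Xi_n}$. Apply
$\id\tensor T$ to the coefficients of $z^3$ in $G_n$ and in $\kg_n$. The words of length
three that fix $*$ are the words $(i\,*)(j\,*)(i\,*)$ with $i\neq j$, so the first
result is $M_3(1)=-C_2(1)=2d_{[n]}$. By Riemann--Roch and $c_1(X)=0$, the second is
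$p_*c_3(\ko_{\Xi_n})=2p_*\ch_3(\ko_{\Xi_n})=2c_1(\ko^{[n]})$. Hence
$$\Gamma(d_{[n]})=c_1(\ko^{[n]}).$$
Let $\partial$ denote multiplication by these elements on either side. By
\cite[Theorem 3.10]{Lehn},
$$[[\partial,\gothp_{-1}(1)],\gothp_{-m}(a)]=-m\,\gothp_{-m-1}(a).$$
It remains to verify the same relation for the operators $\gothr$. Let
$w\in A\{S_I\}$, let $J$ be the set of letters of the new cycle $\gamma$, and let $*$ be
the letter added by $\gothr_{-1}(1)$. We have $\partial\Sym(w)=\Sym(d_Iw)$. Together
with (\ref{eq:creation}), this shows that the double commutator sends $\Sym(w)$ to
$$\Sym\big((d_{I\cup J\cup\{*\}}-d_{I\cup J}-d_{I\cup\{*\}}+d_I)\cdot a\gamma\cdot w\big)
=-\sum_{j\in J}\Sym\big((j\,*)\cdot a\gamma\cdot w\big).$$
By \ref{ss:rules}(c), each of the $m$ terms of the last sum is
$\gothr_{-m-1}(a)\Sym(w)$. \qed

\begin{example}--- As a check on the signs, let $X$ be a K3 surface and $n=3$. There
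are $3^5$ words of six transpositions whose product in $S_3$ is the identity. The three
constant words give $\Delta^3=0$. Each of the other $240$ defines a connected covering
of genus one and contributes $T(e)/3!=4$ to $t_3(d_{[3]}^6)$. Hence
$\int_{X^{[3]}}c_1(\ko^{[3]})^6=-960$. This is the value $15\cdot(-4)^3$ required by the
Beauville--Fujiki relation.
\end{example}


\end{document}
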